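\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary}
\numberwithin{equation}{section}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\si}{\sigma}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Entropy forcing and optimal pullbacks of orbit portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the quadratic family, an orbit portrait determines a wake, and the root of the
wake shows what the portrait forces. In degree three and higher a wake need not have
a least element, and the Douady--Hubbard Branch Theorem fails. Nevertheless, we
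determine the least core entropy forced by an arbitrary finite collection of orbit
portraits of arbitrary degree. It is the logarithm of an eigenvalue of an explicit
optimal transport operator on chords. It is attained at a rational critical portrait
generated by finitely many optimal pullbacks.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\M_d$ be the set of monic centered polynomials of degree $d\ge 2$ with connected
Julia set. The combinatorics of $\M_2$ is recorded by Thurston's quadratic minor
lamination \cite{thu85}. If certain periodic rays of a quadratic polynomial land
together, then the parameter lies behind the corresponding minor, in its \emph{wake}.
The ray portraits of the root of the wake are present in the entire wake \cite{mil00},
and the \emph{core entropy} is smallest at the root (see \cite{tio15}). Here the core
entropy $h(f)$ of a postcritically finite polynomial $f$ is its topological entropy on
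the Hubbard tree.

Blokh, Oversteegen and Timorin \cite{bot19} showed that the quadratic minor lamination
can be generated by pullbacks, and proposed to carry this idea over to higher degrees.
There, the same rays are compatible with many arrangements of the critical points, a
chord has many pullbacks, and no single minor tells which of them to take. We show
that pullbacks can be chosen by solving a transport problem. This answers, in every
degree, the following question: \emph{how much core entropy is forced by given
periodic rays landing together?}

\subsection*{Patterns and their wakes}
Identify $\uc=\mathbb R/\mathbb Z$ with the boundary of the closed unit disk $\cdisk$,
and set $\si(\theta)=d\theta$. A \emph{pattern} $\Pa$ is a non-empty finite collection
of finite sets of periodic angles, called \emph{classes}, with the following
properties. Each class has at least two points, the convex hulls of the classes are
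pairwise disjoint, and $\si$ maps each class onto a class preserving the cyclic order.
Thus a pattern is a finite unlinked union of formal orbit portraits. We write $X$ for
the union of the classes and $N$ for the cardinality of $X$. A polynomial $f\in\M_d$
\emph{realizes} $\Pa$ if, for every class, the rays with angles in this class land at
one point (other rays may land there too).

A chord is \emph{critical} if its endpoints are distinct and have the same image. A
\emph{critical portrait} is a collection of $d-1$ critical chords that do not cross
and form no loops. Thurston defined the core entropy $h(\Theta)$ of a critical
portrait $\Theta$; we recall the definition in Section~\ref{s:prelim}. The \emph{wake}
$\W(\Pa)$ is the set of critical portraits none of whose chords crosses an edge of a
class.

\subsection*{The transport operator}
The components of $\uc\setminus X$ are called \emph{$\Pa$-arcs}. Removing the convex
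hulls of the classes from $\cdisk$ leaves finitely many components, called
\emph{zones}. A chord is \emph{admissible} if it lies in a zone. Its \emph{type} is the
unordered pair of $\Pa$-arcs containing its endpoints. The chord and its type are
\emph{trivial} if these arcs coincide. A \emph{weight} is a non-negative function $w$
on the finite set of non-trivial types. We regard it as a function on admissible chords
that vanishes on the trivial ones.

An \emph{admissible pullback} of an admissible chord $\ell=xy$ is a set of $d$
admissible chords matching the $d$ preimages of $x$ with the $d$ preimages of $y$. Set
\[
 (Lw)(\ell)=\min\Big\{\sum_{\ell'\in\wh\ell}w(\ell')\ :\
 \wh\ell\text{ is an admissible pullback of }\ell\Big\}.
\]
This is the least cost of carrying the preimages of $x$ to the preimages of $y$
without crossing $\Pa$. It depends only on the type of $\ell$, so $Lw$ is a weight. Let
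\[
 \lambda(\Pa)=\max\{s\ge 0: Lw\ge sw\text{ for some weight }w\ne0\}.
\]
If there are no non-trivial types, put $\lambda(\Pa)=0$. We write
$\log^+t=\log\max(1,t)$.

\begin{thmA}
For every $d\ge2$ and every pattern $\Pa$,
\[
 \min_{\Theta\in\W(\Pa)}h(\Theta)=\inf_f h(f)=\log^+\lambda(\Pa),
\]
where $f$ runs through all postcritically finite polynomials realizing $\Pa$. The
minimum is attained at a rational critical portrait with at most $5N$ postcritical
angles.
\end{thmA}

Denote this common value by $h(\Pa)$. Theorem A is a minimax statement: a portrait in
the wake certifies an upper bound for $h(\Pa)$, a weight certifies a lower bound, and
there is no gap between the two.

For example, let $d=2$, and let $\Pa$ consist of $\{\frac17,\frac67\}$,
$\{\frac27,\frac57\}$ and $\{\frac37,\frac47\}$. There are two non-trivial types, and
$L(w_1,w_2)=(w_2,w_1+w_2)$. Hence $\lambda(\Pa)$ is the golden mean, as it should be for
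the airplane. In general there are competing pullbacks, and $L$ is a minimum of
several linear operators.

\begin{corA}
\begin{enumerate}
\item If $h(\Pa)>0$, then $e^{h(\Pa)}$ is the spectral radius of a non-negative integer
matrix of size less than $2N$. In particular, $h(\Pa)\ge(\log 2)/2N$.
\item The number $h(\Pa)$ can be computed to $k$ binary digits in time polynomial in
$d$, $N$ and $k$.
\item If $f$ is postcritically finite and $h(f)>0$, then $h(f)$ is the supremum of
$h(\Pa)$ over all patterns realized by $f$.
\end{enumerate}
\end{corA}

\subsection*{The Branch Theorem}
A \emph{periodic ray pair} of $f$ is a pair of periodic angles whose rays land
together. The Branch Theorem of Douady and Hubbard \cite{dh85,sch04}, combined with
\cite{mil00}, says that for any two postcritically finite quadratic polynomials there
is a third one whose periodic ray pairs are exactly the common ones. One might hope to
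derive Theorem A from a similar statement, or at least from the existence of a least
polynomial in each wake. Both statements are false.

\begin{thmB}
For every $d\ge3$ there are a pattern $\Pa$ and two postcritically finite polynomials
$f_1,f_2\in\M_d$ realizing $\Pa$ with the following property. Every polynomial in
$\M_d$ that has locally connected Julia set and realizes $\Pa$ has a periodic ray pair
that is not common to $f_1$ and $f_2$.
\end{thmB}

For $d=3$ the classes are $\{\frac{11}{80},\frac{19}{80}\}$ and
$\{\frac{33}{80},\frac{57}{80}\}$.

\subsection*{Earlier work}
The realization of ray portraits in higher degree goes back to Goldberg and Milnor
\cite{gm93} and to Kiwi \cite{kiw01}. The core entropy of a single critical portrait
is computed by Thurston's algorithm \cite{tbg20}, which was justified by Gao
\cite{gao20}; its continuity is due to Gao and Tiozzo \cite{gt22}. We use the last two
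results. Bonifant and Milnor \cite{bm25} describe how orbit portraits appear and
disappear along curves of cubic polynomials with a periodic critical point, and
Theorem B is in the spirit of their examples. A model of the whole of $\M_3$ is given
in \cite{botw25}. As far as we know, the least entropy of a wake has not been
determined before for $d\ge3$.

Theorem A is a counterpart of the theorems on the entropy forced by a periodic orbit of
an interval map \cite{bgmy80}, a tree map \cite{aglmm97}, or a surface homeomorphism
\cite{bh95}. In our setting the tree is not given, it has to be planar, and the map has
to extend to a branched covering of degree $d$ with prescribed external angles. We
borrow two standard tools from optimization: uncrossing by means of the quadrangle
inequality \cite{kal75}, and the Perron--Frobenius theory of a minimum of non-negative
matrices (cf.\ \cite{bn09}).

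The scope of the results is limited in two ways. We do not construct a model of
$\M_d$. Also, while the minimum over critical portraits is attained, we do not prove
that the infimum over postcritically finite polynomials is.

\section{Critical portraits and pullbacks}\label{s:prelim}

\subsection{Notation and terminology}
Two distinct chords \emph{cross} if they meet in the open disk. Let $Q$ be a finite
family of finite subsets of $\uc$, each with at least two points, whose convex hulls
are pairwise disjoint. A \emph{region} of $Q$ is a component of the complement of these
hulls in $\cdisk$. It meets $\uc$ in finitely many open arcs, the \emph{arcs} of the
region. The closed arcs between them are its \emph{holes}. Each hole is spanned by an
edge of a member of $Q$. We write $\rho(\cdot)$ for the spectral radius.

A critical portrait $\Theta$ cuts $\cdisk$ into $d$ regions. On the boundary of each of
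them, $\si$ is monotone of degree one and collapses exactly the critical edges. The
images of the chords of $\Theta$ are its \emph{critical values}, and their forward
orbits consist of the \emph{postcritical angles}.

\subsection{Core entropy}
Let $D_1,\dots,D_r$ be the chords of $\Theta$ that cross a chord $xy$, listed from $x$
to $y$. Define the formal sum of unordered pairs
\[
 A_\Theta\{x,y\}=\{\si x,\si D_1\}+\{\si D_1,\si D_2\}+\dots+\{\si D_r,\si y\},
\]
where $\{z,z\}=0$. For $r=0$ the sum is $\{\si x,\si y\}$. If $\Theta$ is rational,
then $A_\Theta$ acts linearly on the space spanned by pairs of postcritical angles, and
$h(\Theta)$ is $\log^+$ of its spectral radius there. In the literature, critical
chords with common endpoints are usually merged into polygons. This changes $A_\Theta$
only by terms $\{z,z\}$.

\begin{theorem}[\cite{poi09,gao20,gt22}]\label{t:gt}
Every postcritically finite polynomial $f$ has a rational critical portrait $\Theta_f$
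formed by angles of rays that land at critical points or support critical Fatou
components, and $h(f)=h(\Theta_f)$. The function $h$ extends continuously to all
critical portraits.
\end{theorem}

If $f$ realizes $\Pa$, then $\Theta_f\in\W(\Pa)$. Indeed, a periodic point of the Julia
set is not critical, and a ray supporting a Fatou component is not separated from this
component by other rays with the same landing point.

Call a \emph{Misiurewicz portrait} a collection of finite sets $C_i$ of strictly
preperiodic angles such that the hulls are pairwise disjoint, each $\si(C_i)$ is a
point, and $\sum(|C_i|-1)=d-1$. We view it as a critical portrait by joining the points
of each $C_i$ consecutively with $|C_i|-1$ chords.

\begin{theorem}[\cite{bfh92,poi09,kiw05,gao20}]\label{t:bfh}
For every Misiurewicz portrait $\Theta$ there is a polynomial $f\in\M_d$ with strictly
preperiodic critical points such that the rays of each $C_i$ land together at a
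critical point and $h(f)=h(\Theta)$. Two periodic rays land together if no iterated
images of their angles are separated by $\Theta$. In particular, $f$ realizes every
pattern whose hulls are disjoint from those of the $C_i$.
\end{theorem}

\subsection{Two lemmas on pullbacks}
Suppose that the endpoints of a chord $\ell=pq$ are not critical values of $\Theta$.
Each region of $\Theta$ contains one preimage of $p$ and one preimage of $q$. Joining
them, we get $d$ chords, the \emph{$\Theta$-pullback} of $\ell$.

\begin{lemma}\label{l:count}
Suppose that $\si x,\si y\notin\{p,q\}$. Then the number of chords of the
$\Theta$-pullback of $\ell$ that cross $xy$ equals the number of terms of
$A_\Theta\{x,y\}$ that cross $\ell$.
\end{lemma}

\begin{proof}
The chords $D_i$ cut $xy$ into segments lying in the closures of distinct regions. By
monotonicity of $\si$ on the boundary of a region, such a segment crosses the pullback
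chord in this region if and only if the corresponding term crosses $\ell$.
\end{proof}

A \emph{lift} of a finite set $B\subset\uc$ is a set that $\si$ maps bijectively onto
$B$ preserving the cyclic order. A region \emph{covers} another region \emph{with
degree $k$} if its arcs, taken in the cyclic order, are mapped homeomorphically onto
the arcs of the other region and go through them cyclically $k$ times.

\begin{lemma}\label{l:complete}
Let $Q$ be a family as above. Any family of lifts of members of $Q$ with pairwise
disjoint hulls extends to such a family $\wh Q$ whose union is $\si^{-1}(\bigcup Q)$.
Each region of $\wh Q$ covers a region of $Q$, and the degrees $k$ of these coverings
satisfy $\sum(k-1)=d-1$.
\end{lemma}

\begin{proof}
Take $B\in Q$ with $r$ points, and label the points of $\si^{-1}(B)$ by their images.
The labels advance cyclically by one as we go around $\uc$. Every hole of a region of
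the current family contains a multiple of $r$ labeled points. Indeed, if the hole is
spanned by an edge of a lift of $B$, then its labels run from some $j$ to $j-1$.
Otherwise $B$ lies on one side of the image of the edge. Hence the labeled points in
the arcs of a region still have cyclically advancing labels. Divide them into blocks of
$r$ consecutive points, and add the blocks to the family. Doing this for each $B$ in
turn gives $\wh Q$.

Walk along the boundary of a region of $\wh Q$. Each arc is mapped homeomorphically
onto an arc of a region of $Q$. At its end we follow an edge of a lift, and the image
follows the corresponding edge. This proves the covering property. If $Q$ has $n$
regions, then $n-1=\sum_{B\in Q}(|B|-1)$. So $\wh Q$ has $1+d(n-1)$ regions, and the
sum of their degrees is $dn$.
\end{proof}

\section{Weights and optimal pullbacks}

Fix a pattern $\Pa$. First we check that $L$ is well defined. Let $xy$ be admissible,
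and let a hole of a zone be spanned by an edge $ab$. The points $x$ and $y$ lie on the
same side of the chord $\si(a)\si(b)$, so they have equally many preimages in the hole.
Therefore they have equally many preimages in each zone, and admissible pullbacks
exist. Since $\si(X)=X$, each branch of $\si^{-1}$ on a $\Pa$-arc takes values in a
single $\Pa$-arc. So $Lw(xy)$ depends only on the type of $xy$, and it vanishes for
trivial chords. The operator $L$ is continuous, monotone and positively homogeneous.

A function $w$ on admissible chords is \emph{planar} if
\begin{equation}\label{eq:quad}
 w(p_1p_3)+w(p_2p_4)\ge w(p_1p_4)+w(p_2p_3)
\end{equation}
whenever $p_1,p_2,p_3,p_4$ lie in one zone, in this cyclic order. Let $w_0(\ell)$ be the
number of chords with both endpoints in $X$ that cross $\ell$. Then $w_0$ is a planar
weight, and $w_0\ge1$ on non-trivial types.

\begin{lemma}[Uncrossing]\label{l:uncross}
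Let $w$ be a planar function defined on admissible chords with endpoints outside
$\si^{-1}(X)$. Let $p_1,p_2,p_3,p_4\notin X$ be in this cyclic order. Suppose that $2d$
admissible chords match $\si^{-1}\{p_1,p_2\}$ with $\si^{-1}\{p_3,p_4\}$. Then there are
$2d$ pairwise disjoint admissible chords, with no greater sum of values of $w$, that
match $\si^{-1}(p_1)$ with $\si^{-1}(p_4)$ and $\si^{-1}(p_2)$ with $\si^{-1}(p_3)$.
\end{lemma}

\begin{proof}
Suppose that two chords $uv$ and $u'v'$ cross, where $u,u'\in\si^{-1}\{p_1,p_2\}$. They
lie in the same zone. Replace them with $uv'$ and $u'v$. By \eqref{eq:quad} the sum of
the values of $w$ does not increase, while the total Euclidean length decreases. After
finitely many steps the chords are disjoint. Now each chord cuts off equally many
points of $\si^{-1}\{p_1,p_2\}$ and of $\si^{-1}\{p_3,p_4\}$. The images of the $4d$
endpoints form the cyclic word $(p_1p_2p_3p_4)^d$. Hence a preimage of $p_1$ can be
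joined only to a preimage of $p_4$, and a preimage of $p_2$ only to a preimage of $p_3$.
\end{proof}

In the rest of this section we assume that non-trivial types exist.

\begin{prop}\label{p:pf}
The maximum defining $\lambda=\lambda(\Pa)$ is attained at a weight $w_*\ne0$ with
$Lw_*=\lambda w_*$. For every $s>\lambda$ there is a strictly positive planar weight $w$
with $Lw\le sw$. If $L^nv\ge cv$ for a weight $v\ne0$, then $c\le\lambda^n$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:uncross} to cheapest pullbacks of $p_1p_3$ and $p_2p_4$. It shows
that $L$ preserves the closed convex cone of planar weights. Let $\|w\|$ be the sum of
the values of $w$ over all types. For $\delta>0$, the map
\[
 w\mapsto\frac{Lw+\delta w_0}{\|Lw+\delta w_0\|}
\]
sends the compact convex set of planar weights of norm one into itself. By Brouwer's
theorem it has a fixed point $w_\delta$. Thus
$Lw_\delta+\delta w_0=\lambda_\delta w_\delta$, so that $w_\delta>0$ and
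$Lw_\delta\le\lambda_\delta w_\delta$. Along a sequence $\delta\to0$ we have
$w_\delta\to w_*$ and $\lambda_\delta\to\lambda_*$, where $Lw_*=\lambda_*w_*$.

Suppose that $L^nv\ge cv$ and $v\ne0$. Choose $C$ with $v\le Cw_\delta$. Then
$c^kv\le C\lambda_\delta^{nk}w_\delta$ for all $k$, whence $c\le\lambda_\delta^n$. In the
limit, $c\le\lambda_*^n$. The case $n=1$ gives $\lambda_*=\lambda$, and all the claims
follow.
\end{proof}

\begin{prop}\label{p:lower}
For every $\Theta\in\W(\Pa)$ we have $h(\Theta)\ge\log^+\lambda(\Pa)$.
\end{prop}

\begin{proof}
The wake is described by finitely many rational linear conditions on the endpoints of
the chords, so rational portraits are dense in it. By continuity we may assume that
$\Theta$ is rational.

Let $\ell$ be an admissible chord with irrational endpoints. If $ab$ is an edge of a
class, then $A_\Theta\{a,b\}=\{\si a,\si b\}$ does not cross $\ell$. By
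Lemma~\ref{l:count}, the $\Theta$-pullback of $\ell$ is admissible. Consequently
$L^nw_0(\ell)$ is at most the sum of $w_0$ over the $d^n$ iterated $\Theta$-pullbacks of
$\ell$ of depth $n$. By Lemma~\ref{l:count} again, this sum is at most the total number
of terms in $A_\Theta^n\{a,b\}$ over all pairs $a,b\in X$.

At most two terms of $A_\Theta^n\{a,b\}$ involve a non-postcritical angle. At the next
step they produce at most $2d$ new pairs of postcritical angles. Hence the number of
terms is $O(t^n)$ for every $t>e^{h(\Theta)}$. Choose $\ell$ with $w_*(\ell)>0$, and $C$
with $w_*\le Cw_0$. Then $\lambda^nw_*(\ell)\le CL^nw_0(\ell)=O(t^n)$.
\end{proof}

The next lemma makes the cheapest pullbacks of different chords compatible.

\begin{lemma}\label{l:optimal}
Let $w$ be a planar weight. For every non-trivial type $\{I,J\}$ one can select a
matching of the branches of $\si^{-1}$ on $I$ with the branches on $J$ so that the
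following holds. The selected pullback of each non-trivial admissible chord $\ell$ is
admissible and has total weight $Lw(\ell)$. The selected pullbacks of any family of
disjoint non-trivial admissible chords consist of pairwise disjoint chords.
\end{lemma}

\begin{proof}
Choose a point in each component of $\uc\setminus\si^{-1}(X)$. Let $e(xy)$ be the
Euclidean distance between the points chosen in the components of $x$ and $y$. The
function $e$ is planar. For a non-trivial chord, the $2d$ preimages of the endpoints
lie in distinct components. So, for a generic choice of points, distinct matchings have
distinct sums of $e$. For small $\varepsilon>0$, each non-trivial admissible chord
therefore has a unique admissible pullback minimizing the sum of $w+\varepsilon e$, and
this pullback also minimizes the sum of $w$. Select it.

Two disjoint chords can be written as $p_1p_4$ and $p_2p_3$ with $p_1,p_2,p_3,p_4$ in
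cyclic order. Apply Lemma~\ref{l:uncross} to $w+\varepsilon e$ and the two selected
pullbacks. By uniqueness, the disjoint pullbacks that it provides are the selected
ones. For a single chord, apply this to the chord and a parallel copy of it.
\end{proof}

We call the selected pullbacks \emph{optimal}.

\section{Generating a minimizer by pullbacks: proof of Theorem A}

Fix $s>\lambda(\Pa)$. Take a strictly positive planar weight $w$ with $Lw\le sw$, and
the corresponding optimal pullbacks. (If there are no non-trivial types, there is
nothing to choose, and the set $T$ below is empty.) We will construct a portrait
$\Theta\in\W(\Pa)$ with $h(\Theta)\le\log^+s$.

\subsection{An invariant family of types}
Two types \emph{cross} if they involve four distinct $\Pa$-arcs that interleave. A
non-crossing family of non-trivial types has a \emph{realization} by disjoint chords,
one for each type. The cyclic order of their endpoints and of the points of $X$ does
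not depend on the realization.

If a zone has at least two arcs, then the two arcs adjacent to one of its holes form a
type, called a \emph{collar}. A collar crosses no type. Let $T_0$ be the set of all
collars. Let $T_{n+1}$ be the union of $T_0$ and the set of non-trivial types occurring
in the optimal pullbacks of the types from $T_n$. The sets $T_n$ increase, and they are
non-crossing by Lemma~\ref{l:optimal}. Hence they stabilize at a non-crossing set $T$.
A zone with $m\ge2$ arcs carries at most $2m-3$ non-crossing types, so $|T|<2N$.

For $\tau,\tau'\in T$, let $M(\tau',\tau)$ be the number of chords of type $\tau'$ in the
optimal pullback of a chord of type $\tau$. We have
$\sum_{\tau'}M(\tau',\tau)w(\tau')=Lw(\tau)\le sw(\tau)$ and $w>0$. Therefore
\begin{equation}\label{eq:M}
 \rho(M)\le s .
\end{equation}

Let $E$ be a realization of $T$. Its regions are called \emph{vertices}; we identify
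the vertices of different realizations. Because of the collars, a vertex contains at
most one class. A vertex that contains a class is a \emph{class vertex}, and the other
vertices are \emph{free}. A free vertex lies in a zone and has at least three sides.
Its arcs, called \emph{corners}, lie in distinct $\Pa$-arcs.

Let $\wh E$ be the union of the optimal pullbacks of the chords of $E$. By
Lemma~\ref{l:complete}, each region of $\wh E$ covers a vertex. A non-trivial chord of
$\wh E$ divides $X$ in the same way as the chord of $E$ of the same type. So, for each
vertex $u$, it makes sense to speak of its \emph{$u$-side}. A trivial chord \emph{cuts
off} its side that contains no points of $X$.

\begin{lemma}\label{l:shape}
For each free vertex $u$ there is a region $\wh u$ of $\wh E$ that lies on the $u$-side
of every non-trivial chord of $\wh E$ and is not cut off by a trivial chord. Let $g(u)$
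be the vertex covered by $\wh u$.
\begin{enumerate}
\item If $g(u)$ is free, then $\wh u$ contains no class and meets exactly the same
$\Pa$-arcs as $u$.
\item If $g(u)$ is a class vertex, then some $\Pa$-arc $I$ meets $u$, contains a whole
arc of $\wh u$, and has no endpoint in $\wh u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to an isotopy fixing $X$, the non-trivial chords of $\wh E$ are parallel copies of
the chords of a subfamily $E_1\subset E$. By the definition of $T$, all chords of
$E\setminus E_1$ are collars. Take the region of these copies that corresponds to the
region of $E_1$ containing $u$, and remove the parts cut off by trivial chords. The
result is $\wh u$. It meets every $\Pa$-arc that $u$ meets.

If all sides of $u$ belong to $E_1$, then $\wh u$ meets no other $\Pa$-arc. Otherwise
$\wh u$ contains the class behind a missing collar. Every class in $\wh u$ is mapped to
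a class in $g(u)$, and (1) follows. Since $\si$ permutes the classes, $\wh u$ contains
at most one class. At most two arcs of the zone of $u$ have an endpoint in this class,
whereas $u$ has at least three corners. This gives (2).
\end{proof}

\subsection{Marks}
We now choose the places where the critical values will go. We define a finite set of
\emph{marks}. A mark $\nu$ has a vertex $v(\nu)$, a $\Pa$-arc $I(\nu)$, a
\emph{successor} $\nu^+$, and a branch $\beta_\nu:I(\nu^+)\to I(\nu)$ of $\si^{-1}$. If
$v(\nu)$ is free, then a \emph{position} of $\nu$ is any point of the corner
$v(\nu)\cap I(\nu)$.

\emph{Step 1.} Every $a\in X$ is a mark. Its vertex is the one containing $a$, and
$I(a)$ is the $\Pa$-arc that starts at $a$. Its successor is $\si(a)$, and $\beta_a$ is
the branch that tends to $a$ at $\si(a)$. A position of this mark is any point of
$I(a)$ that precedes all endpoints of $E$ in $I(a)$. Every arc of a class vertex then
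contains the position of one of these marks.

\emph{Step 2.} Let $u_0,\dots,u_{p-1},u_p=u_0$ be a cycle of $g$ consisting of free
vertices. Let $u_i$ have $r_i$ corners, and let $\wh u_i$ cover $u_{i+1}$ with degree
$k_i$. Number the corners of each $u_i$ periodically by the integers, in the
counterclockwise order. Number the arcs of $\wh u_i$ so that arc $j$ is mapped onto
corner $j$ of $u_{i+1}$. By Lemma~\ref{l:shape}(1), arc $j$ lies in the same $\Pa$-arc
as some corner $b_i(j)$ of $u_i$. We may take $b_i:\mathbb Z\to\mathbb Z$
non-decreasing, with $b_i(j+k_ir_{i+1})=b_i(j)+r_i$. The composition
$b=b_0\circ\dots\circ b_{p-1}$ is non-decreasing and satisfies $b(j+kr_0)=b(j)+r_0$,
where $k=k_0\cdots k_{p-1}$.

If $k\ge2$, then $b(j)-j$ goes from $+\infty$ to $-\infty$ and drops by at most one at
each step. Hence $b$ has a fixed point. Its orbit under the maps $b_i$ gives one corner
of each $u_i$. If $k=1$, then $b$ induces a self-map of the finite set of corners of
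$u_0$, and we take the orbit under the $b_i$ of a periodic corner. In both cases, put a
mark in each corner of the orbit. A mark in corner $b_i(j)$ of $u_i$ has as its
successor the mark in corner $j$ of $u_{i+1}$, and its branch takes that corner to arc
$j$ of $\wh u_i$.

\emph{Step 3.} Each remaining free vertex $u$ gets one mark, by induction along its
$g$-orbit. If $g(u)$ is free, choose a mark of $g(u)$ and a branch that takes its
position into $\wh u$. If $g(u)$ is a class vertex, take an arc of $\wh u$ given by
Lemma~\ref{l:shape}(2). Its image contains the position of a mark; choose this mark and
the corresponding branch. In both cases the chosen mark is the successor of the new
mark, whose $\Pa$-arc is determined by the branch.

There are at most $N+2|T|<5N$ marks. A free vertex has several marks only if it belongs
to a cycle with $k=1$. A \emph{configuration} is a realization $E$ together with a
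position $x_\nu$ of each mark. Every region of $E\cup\Pa$ contains a position: it is
either a free vertex or the region just after some $a\in X$. The cyclic order of the
points of $X$, the endpoints of $E$ and the positions is the same for all
configurations. The same is then true for their preimages. Thus all combinatorial
choices, above and below, can be made once for all configurations.

\begin{lemma}\label{l:config}
Given a configuration, set $x'_\nu=\beta_\nu(x_{\nu^+})$. A chord of $\wh E$ separates
$x'_\nu$ from $x'_\mu$ if and only if it is non-trivial and its type separates $v(\nu)$
from $v(\mu)$. The points $x'_\nu$, together with a suitable realization of $T$, form a
configuration.
\end{lemma}

\begin{proof}
If $u=v(\nu)$ is free, then $x'_\nu\in\wh u$. If $a\in X$, then the arc from $a$ to
$x'_a$ is mapped onto the arc from $\si(a)$ to $x_{\si(a)}$. Therefore
\begin{equation}\label{eq:empty}
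 (a,x'_a)\text{ contains no endpoint of }\wh E\text{ and no preimage of a position.}
\end{equation}
In particular, $x'_a$ lies in the same region of $\wh E$ as $a$. This proves the first
claim. By Lemma~\ref{l:shape} it also shows that $x'_a\ne x'_\nu$ if $v(\nu)$ is free.

For each type of $T$ that occurs in $\wh E$, take one chord of $\wh E$ of this type.
Every other type of $T$ is the collar of a hole ending at some $a\in X$. By
\eqref{eq:empty}, we can realize it by a chord that separates this hole and $x'_a$ from
all other points $x'_\nu$ and all endpoints of $\wh E$ in the zone. In the resulting
realization each $x'_\nu$ is a position of $\nu$.
\end{proof}

\subsection{The critical portrait}
Start with a configuration whose positions $x^0_\nu$ are strictly preperiodic. Applying
Lemma~\ref{l:config} repeatedly, we get configurations $(E_n,x^n_\nu)$ with
$x_\nu^{n+1}=\beta_\nu(x^n_{\nu^+})$. The branches are affine maps of slope $1/d$ with
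rational coefficients. Hence $x^n_\nu$ converges to a rational angle $x^\infty_\nu$, and
$\si(x^\infty_\nu)=x^\infty_{\nu^+}$.

The family $\wh E_n\cup\Pa$ consists of lifts of members of $E_n\cup\Pa$ with disjoint
hulls. Complete it by Lemma~\ref{l:complete}. Consider a region of the completed family
that has degree $k\ge2$. Choose a position in the region that it covers, and take the
$k$ preimages of this position in the given region. Since $\sum(k-1)=d-1$, these sets
form a Misiurewicz portrait $\Theta_n$. Its hulls are disjoint from those of $\Pa$ and
from the chords of $\wh E_n$. In particular, the optimal pullback of a chord of $E_n$
is its $\Theta_n$-pullback.

The endpoints of the chords of $\Theta_n$ are images of positions under fixed branches
of $\si^{-1}$. So $\Theta_n$ converges to a collection $\Theta$ of $d-1$ non-crossing
critical chords. The $d$ preimages of a generic point are pairwise separated by
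$\Theta_n$, hence by $\Theta$. Thus the chords of $\Theta$ are distinct and form no
loops. We conclude that $\Theta\in\W(\Pa)$. Its postcritical angles are among the
$x^\infty_\nu$.

\begin{prop}\label{p:upper}
We have $h(\Theta)\le\log^+\rho(M)$.
\end{prop}

\begin{proof}
For distinct marks $\nu$ and $\mu$, the sum $A_{\Theta_n}\{x_\nu^{n+1},x_\mu^{n+1}\}$
consists of pairs of positions of the $n$th configuration. Replacing the positions with
their marks, we obtain a sum $B\{\nu,\mu\}$ that does not depend on $n$. This defines a
non-negative matrix $B$ on pairs of distinct marks. We first show that
$\rho(B)\le\max(1,\rho(M))$.

Let $\chi_\tau\{\nu,\mu\}$ be $1$ if $\tau\in T$ separates $v(\nu)$ from $v(\mu)$, and
$0$ otherwise. Extend $\chi_\tau$ linearly. Lemmas~\ref{l:count} and~\ref{l:config} give
\[
 \chi_\tau\big(B\{\nu,\mu\}\big)=\sum_{\tau'\in T}M(\tau',\tau)\,\chi_{\tau'}\{\nu,\mu\}.
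\]
Call a pair of marks \emph{short} if they have the same vertex, and \emph{long}
otherwise. A long pair is separated by some $\tau$. So the number of long terms in
$B^j\{\nu,\mu\}$ is $O(\|M^j\|)$, and the image of a short pair has no long terms.

We claim that the image of a short pair has at most one term. It suffices to check that
no chord of $\Theta_n$ crosses $x_\nu^{n+1}x_\mu^{n+1}$. If the common vertex $u$ is
free, then it belongs to a cycle with $k=1$. Both points lie in $\wh u$, which is a
region of degree one of the completed family, so $\Theta_n$ does not meet it. If the
common vertex is a class vertex, then $\nu=a$ and $\mu=a'$ belong to one class. By
\eqref{eq:empty}, a chord of $\Theta_n$ crossing $x_a^{n+1}x_{a'}^{n+1}$ would also
cross $aa'$, which is impossible.

Thus a short pair produces at most one pair, and a long pair produces at most $d$
pairs. The bound on $\rho(B)$ follows.

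It remains to pass to the limit. Set $x=x^\infty_\nu$ and $y=x^\infty_\mu$. List the
chords of $\Theta_n$ that cross $x_\nu^{n+1}x_\mu^{n+1}$. Every chord of $\Theta$
crossing $xy$ is the limit of a chord from this list. The limit of any other chord from
the list has $x$ or $y$ as an endpoint. Such chords form an initial and a final segment
of the list, and in the limit they contribute only terms $\{z,z\}$. Hence the linear
map $\{\nu,\mu\}\mapsto\{x^\infty_\nu,x^\infty_\mu\}$ semiconjugates $B$ to $A_\Theta$.
Its image contains all pairs of postcritical angles of $\Theta$. Therefore
$h(\Theta)\le\log^+\rho(B)$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem A]
By Propositions~\ref{p:lower} and~\ref{p:upper} and by \eqref{eq:M},
\[
 \log^+\lambda(\Pa)\le h(\Theta)\le\log^+\rho(M)\le\log^+s.
\]
(If there are no non-trivial types, the first inequality is obvious.) The portrait
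$\Theta$ has fewer than $5N$ postcritical angles. The matrix $M$ has size less than $2N$
and integer entries between $0$ and $d$. There are finitely many such portraits and
matrices. So one pair $(\Theta,M)$ occurs for a sequence of values of $s$ decreasing to
$\lambda(\Pa)$, and for this pair
\begin{equation}\label{eq:equal}
 h(\Theta)=\log^+\rho(M)=\log^+\lambda(\Pa).
\end{equation}
By Proposition~\ref{p:lower} this is the minimum of $h$ on $\W(\Pa)$.

If a postcritically finite polynomial $f$ realizes $\Pa$, then
$h(f)=h(\Theta_f)\ge\log^+\lambda(\Pa)$. Conversely, Theorem~\ref{t:bfh} provides
postcritically finite polynomials that realize $\Pa$ and have core entropy
$h(\Theta_n)$. By Theorem~\ref{t:gt}, $h(\Theta_n)\to h(\Theta)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
(1) This follows from \eqref{eq:equal}. Recall that if the spectral radius of a
non-negative integer matrix of size $n$ exceeds $1$, then it is at least $2^{1/n}$.

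(2) By duality for the assignment problem, $Lw(xy)\ge sw(xy)$ if and only if there are
numbers $\alpha(z)$, where $z\in\si^{-1}\{x,y\}$, such that
$\sum\alpha(z)\ge sw(xy)$ and $\alpha(x')+\alpha(y')\le w(x'y')$ for all admissible
chords $x'y'$ with $\si x'=x$ and $\si y'=y$. So, for rational $s$, the inequality
$\lambda(\Pa)\ge s$ is the feasibility of a linear program of polynomial size. As
$\lambda(\Pa)\le d$, bisection completes the proof.

(3) Theorem A gives $h(\Pa)\le h(f)$. Fix $\varepsilon>0$. The map $f$ is Markov on its
Hubbard tree. So for arbitrarily large $n$ some edge contains consecutive subarcs
$J_1,\dots,J_m$ with disjoint interiors, where $m\ge e^{n(h(f)-\varepsilon)}$, and each
$J_i$ is mapped by $f^n$ homeomorphically onto this edge. For $1<i<m$, choose repelling
periodic points $p_i,q_i$ in the interior of $J_i$ with $f^n(p_i)\in J_1$ and
$f^n(q_i)\in J_m$. The rays landing on their orbits define a pattern $\Pa$.

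Let $v(\ell)=1$ if $\ell$ separates the classes of $p_i$ and $q_i$ for some $i$, and let
$v(\ell)=0$ otherwise. An admissible chord can do this for at most one $i$. If
$v(xy)=1$, then $xy$ separates the classes of $f^n(p_j)$ and $f^n(q_j)$ for every $j$.
Hence, on an arc joining an angle of $p_j$ to an angle of $q_j$, the numbers of points
of $\si^{-n}(x)$ and of $\si^{-n}(y)$ differ by one. Every matching of these two sets by
admissible chords therefore has a chord separating $p_j$ from $q_j$. It follows that
$L^nv\ge(m-2)v$. By Proposition~\ref{p:pf}, $\lambda(\Pa)^n\ge m-2$.
\end{proof}

\section{A wake with no least element: proof of Theorem B}

Let $d\ge3$. Set
\[
 x_-=\frac{d^2+2}{d^4-1},\qquad x_+=\frac{2d^2+1}{d^4-1},\qquad y_\pm=dx_\pm .
\]
Then $0<x_-<x_+<y_-<y_+<1$, and $\si$ acts by
$x_-\mapsto y_-\mapsto x_+\mapsto y_+\mapsto x_-$. Let $\Pa$ consist of the classes
$\{x_-,x_+\}$ and $\{y_-,y_+\}$. The zone between them has the arcs $U=(x_+,y_-)$ and
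$V=(y_+,1+x_-)$.

\begin{lemma}\label{l:forced}
If $f\in\M_d$ has locally connected Julia set and realizes $\Pa$, then $f$ has a ray
pair $\{\theta,\theta'\}$ such that $\theta\in U$, $\theta'\in V$, and both angles are
fixed by $\si^2$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the landing points of the rays $x_\pm$ and $y_\pm$, respectively.
They are distinct, since $\si$ does not preserve the cyclic order of the four angles.
Let $\gamma$ be a regulated arc from $p$ to $q$ in the filled Julia set $K$
\cite{dh85}, ordered from $p$ to $q$. Let $\Gamma$ be its intersection with the Julia
set. Every point of $\Gamma\setminus\{p,q\}$ separates $p$ from $q$ in $K$.

The path $f|_\gamma$ goes from $q$ to $p$ in $K$, so it passes through all points of
$\Gamma$. For $z\in\Gamma$, let $\varphi(z)\in\Gamma$ be the first point of $\gamma$ that
is mapped to $z$. The map $\varphi$ is strictly decreasing, and $\varphi(q)=p$.

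Near $q$, the arc $\gamma$ lies in the sector that goes counterclockwise from the ray
$y_+$ to the ray $y_-$. Locally, $f$ maps this sector to the sector from $x_-$ to $x_+$,
which does not contain $q$. Hence the path $f|_\gamma$ reaches $p$ before its end. That
is, $\varphi(p)<q$, and so $\varphi^2(p)>p$.

The points $z_n=\varphi^{2n}(p)$ strictly increase to a point $z\in\Gamma$. We have
$f^2(z_{n+1})=z_n$, so $f^2(z)=z$. Moreover, all $z_n$ lie in one sector between the
rays landing at $z$, and $f^2$ preserves this sector locally. Consequently $\si^2$ fixes
the angles of all these rays. The angles $y_\pm$ have period four, so $z\ne q$. Thus $z$
separates $p$ from $q$, and it is the landing point of a ray from $U$ and of a ray
from $V$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A direct computation gives
\[
 y_+-y_-=\frac{d}{d^2+1}<\frac1d<(d-1)x_+=y_+-x_+ ,
\]
so that $y_+-\frac1d\in U$. It also shows that $V$ has length $\frac{d-2}{d}+\kappa$,
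where
\[
 0<\kappa=\frac{d-2}{d(d^2-1)}+\frac{d+1}{d^4-1}<\frac1d .
\]
Let $\eta=d^{-k}$ with $k$ large, and consider the sets
\begin{gather*}
 C=\Big\{y_++\eta-\frac1d,\ y_++\eta\Big\},\\
 C_1=\Big\{y_++2\eta+\frac jd\Big\}_{j=0}^{d-2},\qquad
 C_2=\Big\{1+x_--\eta-\frac jd\Big\}_{j=0}^{d-2}.
\end{gather*}
All these angles are strictly preperiodic. The sets $C_1$ and $C_2$ lie in $V$, after
the point $y_++\eta$. Hence $\{C,C_1\}$ and $\{C,C_2\}$ are Misiurewicz portraits whose
hulls are disjoint from those of $\Pa$. Let $f_1$ and $f_2$ be the corresponding
polynomials from Theorem~\ref{t:bfh}. Both realize $\Pa$.

Suppose that $\{\theta,\theta'\}$ is a periodic ray pair of both $f_1$ and $f_2$, with
$\theta\in U$ and $\theta'\in V$. The rays of $C_i$ land at a non-periodic point of
$f_i$. So the chord $\theta\theta'$ misses the hull of $C_i$, and $\theta'$ lies outside
the subarc of $V$ spanned by $C_i$. Since $\kappa<\frac1d\le\frac{d-2}d$, these two
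subarcs overlap. Together they cover $[y_++2\eta,\,1+x_--\eta]$. Thus $\theta'$ lies
within $2\eta$ of $y_+$ or of $x_-$. For large $k$, no such angle is fixed by $\si^2$.

Therefore the ray pair provided by Lemma~\ref{l:forced} is never common to $f_1$ and
$f_2$.
\end{proof}

\end{document}
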